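\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{corollary}[dfn]{Corollary}
\newtheorem{question}[dfn]{Question}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Minimum degree and directed cycles modulo $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dean's conjecture, recently proved for all $k\ge 6$ by Luo, Ma and Zhao, says that minimum degree $k$ forces a cycle of length divisible by $k$ in an undirected graph. For digraphs, a theorem of Thomassen from 1992 gives an even cycle in every strongly connected digraph with all in- and out-degrees at least three. Whether this extends to other moduli has been open.

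We determine the moduli to which it extends. Sufficiently large minimum in- and out-degree forces a cycle of length divisible by $k$ in every strongly connected digraph if and only if $k$ is prime. For a prime $p$, the conclusion holds for arbitrary arc weights in $\Z_p$, and the degree bound depends on $p$ alone. The same conclusion holds in every strongly $2$-connected digraph that has a subdigraph of large minimum out-degree. The proof is elementary and rests on two configurations, which we call \emph{ladders} and \emph{towers}.
\end{abstract}

\section{Introduction}

\noindent Which degree conditions force a cycle whose length is divisible by a given integer $k$? For undirected graphs, Dean~\cite{Dean} conjectured that minimum degree $k\ge3$ is enough. This was proved for $k=3,4$ in~\cite{CS,DLS}, and for all $k\ge6$ by Luo, Ma and Zhao~\cite{LMZ}, building on work of Gao, Huo, Liu and Ma~\cite{GHLM}; see also~\cite{BGLP}.

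For digraphs, even the existence of a degree bound is a delicate matter. Thomassen~\cite{T85} constructed digraphs of arbitrarily large minimum out-degree without an even cycle, and Gutin, Sudakov and Yeo~\cite{GSY} showed that the in-degrees can be made large as well. Some connectivity must therefore be assumed. The following theorem settled a conjecture of Lov\'asz from 1975.

\begin{thm}[Thomassen~\cite{T92}]\label{thm:T}
If the arcs of a strongly connected digraph with minimum in- and out-degree at least $3$ are given weights in $\{0,1\}$, then some cycle has even weight.
\end{thm}

Diwan~\cite{Diwan} asked for an analogue with weights in $\Z_k$; see also~\cite{Siv}. Taking all weights equal to $1$ gives the directed form of Dean's problem.

\begin{question}\label{q}
For which $k$ is there an integer $d$ such that every strongly connected digraph with minimum in- and out-degree at least $d$ has a cycle of length divisible by $k$?
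\end{question}

We answer both the weighted and the unweighted question for every $k$. In a digraph with arc weights in $\Z_k$, a \emph{zero cycle} is a cycle whose weights sum to $0$.

\begin{thm}[Main Theorem]\label{thm:main}
For every integer $k\ge2$, the following are equivalent:
\begin{itemize}
\item[(1)] $k$ is prime;
\item[(2)] for some $d$, every strongly connected digraph with minimum in- and out-degree at least $d$ has a zero cycle under every weighting of its arcs by $\Z_k$;
\item[(3)] for some $d$, every strongly connected digraph with minimum in- and out-degree at least $d$ has a cycle of length divisible by $k$.
\end{itemize}
\end{thm}

The substance of the theorem is that (1) implies (2). A short construction rules out composite $k$. A digraph is \emph{Eulerian} if each vertex has equal in- and out-degree. Every component of such a digraph is strongly connected, so we obtain the following.

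\begin{corollary}\label{cor}
For every prime $p$, every Eulerian digraph whose minimum out-degree is large enough in terms of $p$ has a zero cycle under every weighting by $\Z_p$.
\end{corollary}

Earlier degree conditions for $k\ge3$ control the degrees from above as well as from below. Alon and Linial~\cite{AL} found a cycle of length divisible by $k$ whenever the minimum out-degree $\delta$ and the maximum in-degree $\Delta$ satisfy $e(\Delta\delta+1)(1-1/k)^\delta<1$. Extending an argument of Friedland~\cite{F}, Sivashankar~\cite{Siv} recently found zero cycles in regular digraphs of degree at least $e^3(k-1)$, and in Eulerian digraphs with $\delta^3/\Delta^2\ge e^3(k-1)$. Complete digraphs have been studied in~\cite{AK,MS,Diwan,CGHS}. Theorem~\ref{thm:main} and Corollary~\ref{cor} place no restriction on the maximum degree or on the order.

We derive Theorem~\ref{thm:main} from a stronger result, in which in-degrees play no role and most vertices may have small degree.

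\begin{thm}\label{thm:two}
For every prime $p$ there is an integer $d(p)$ with the following property. If a strongly $2$-connected digraph has a subdigraph of minimum out-degree at least $d(p)$, then it has a zero cycle under every weighting by $\Z_p$.
\end{thm}

Strong $2$-connectivity cannot be replaced by strong connectivity; see Section~\ref{sec:red}. Our proof gives $d(p)\le 2^{2^{p^{O(1)}}}$, so it does not recover the constant in Theorem~\ref{thm:T} or the linear bound of the undirected case. The least $d$ in Theorem~\ref{thm:main}(2) is at least $p+1$ for $k=p$, by an example in~\cite{Siv}. We do not know whether $p+1$ suffices.

\vskip 2mm
{\noindent\bf Proof Overview and New Tools.}
Suppose that there is no zero cycle. We construct nested vertex sets $X_1,X_2,\dots$, each of large minimum out-degree, such that
\begin{itemize}
\item[(a)] two disjoint paths run inwards through all the sets and never leave a set once they have entered it; and
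\item[(b)] from each layer $X_j\setminus X_{j+1}$, some path leads directly back to each earlier layer.
\end{itemize}
This is a \emph{ladder}, and Ramsey's theorem finds a zero cycle in every long ladder.

The backward paths come from a separator lemma (Lemma~\ref{lem:sep}). It removes a suitable path from the current set at a cost of at most $p$ in the out-degrees. A minimal choice of each set guarantees that the later sets still send arcs to its layer.

The main difficulty is (a), because the two forward paths may be forced to cross the backward paths far from their ends. To prevent this, we keep only two entrances to each new set and contract every part of it that is then dominated by a single vertex. The contraction may destroy the large out-degrees. Lemma~\ref{lem:clean} shows that if it always does, then the digraph contains a \emph{tower}. In a tower the backward paths are single arcs, so they cannot be crossed, and a zero cycle follows again.

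\vskip 2mm
{\noindent\bf Related Ideas.}
Growing a set of path weights until it fills the group is the standard method for complete digraphs~\cite{AK,MS,Diwan,CGHS}, and Lemma~\ref{lem:sep} adapts it to sparse digraphs. The reduction to the strongly $2$-connected case follows Thomassen~\cite{T92}. The minimal choice of two paths in Proposition~\ref{prop:tower} is a small instance of the minimal linkages used by Kawarabayashi and Kreutzer~\cite{KK}. Layered constructions with backward arcs, like the one in Section~\ref{sec:red}, are familiar sources of counterexamples; compare~\cite{T85,GSY,BS}. The only results we quote in the proofs are the theorems of Menger and Ramsey.

\vskip 2mm
{\noindent\bf Paper Organization.}
Section~2 fixes notation and describes the contraction. Section~3 treats ladders and towers. Section~4 deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:two}, introduces \emph{regions}, and proves the separator lemma. The proof of Theorem~\ref{thm:two} occupies Sections~5 and~6.

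\section{Preliminaries}

\subsection{Notations}

\noindent Digraphs are finite and have no loops or parallel arcs. Two opposite arcs are allowed and form a cycle of length two. Paths, walks and cycles are directed, and a path may consist of one vertex. Disjoint means vertex-disjoint. A digraph $D$ is \emph{strongly $2$-connected} if it has at least three vertices and $D-v$ is strongly connected for every vertex $v$.

Let $X\subseteq V(D)$. We write $N^+(X)$ for the set of vertices outside $X$ that have an in-neighbor in $X$, and call them the \emph{out-neighbors of $X$}. The set $N^-(X)$ is defined symmetrically. A nonempty set $X$ is \emph{strong} if $D[X]$ is strongly connected. A \emph{terminal component} of $X$ is the vertex set $S$ of a strong component of $D[X]$ with $N^+(S)\cap X=\emptyset$. \emph{Initial components} are defined with $N^-$. Every nonempty set has components of both kinds.

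A path \emph{enters $X$ at $v$} if it ends at $v$ and $v$ is its only vertex in $X$. A path is \emph{monotone} with respect to a sequence of disjoint sets $L_0,L_1,\dots$ if no vertex of $L_j$ precedes a vertex of $L_i$ on it when $i<j$.

Except in the construction in Section~\ref{sec:red}, $p$ is a fixed prime and every digraph carries a weighting $w$ of its arcs by $\Z_p$. The weight of a path or cycle is the sum of the weights of its arcs. A digraph is \emph{zero-free} if it has no zero cycle.

\subsection{Some useful lemmas}

\begin{lem}\label{lem:fan}
Let $o\notin Z$. Suppose that some path from $o$ enters $Z$ at $e$, and that no vertex other than $o$ lies on all paths from $o$ to $Z$. Then there are two paths from $o$, disjoint apart from $o$, which enter $Z$ at $e$ and at some $f\ne e$.
\end{lem}

\begin{proof}
By Menger's theorem there are two paths $Q_1,Q_2$ from $o$, disjoint apart from $o$, which enter $Z$ at distinct vertices. Let $v$ be the last vertex of the given path that lies on $Q_1\cup Q_2$, say on $Q_1$. Replace the part of $Q_1$ after $v$ by the part of the given path after $v$.
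\end{proof}

\begin{dfn}[Cells]
Let $Z$ be a strong set and let $e,f\in Z$ be distinct. A vertex $z$ \emph{dominates} $v\in Z$ if every path in $D[Z]$ from $\{e,f\}$ to $v$ contains $z$. A vertex of $Z$ that no other vertex dominates is a \emph{root}. The set of vertices dominated by a root $z$ is the \emph{cell} of $z$. We call these sets the cells of $(Z,e,f)$.
\end{dfn}

\begin{lem}\label{lem:cells}
The vertices $e$ and $f$ are roots, and the cells partition $Z$. If $F$ is the cell of $z$, then:
\begin{itemize}
\item[(1)] every arc from $Z\setminus F$ to $F$ ends at $z$;
\item[(2)] every vertex of $F$ is reachable from $z$ in $D[F]$;
\item[(3)] every other root is reachable from $\{e,f\}$ in $D[Z\setminus F]$.
\end{itemize}
\end{lem}

\begin{proof}
The one-vertex paths show that $e$ and $f$ are roots. Fix a path from $\{e,f\}$ to $v$ in $D[Z]$. Domination is transitive, so the first vertex $z$ of this path that dominates $v$ is a root. If another root $z'$ dominated $v$, it would come after $z$ on the path. We could then reach $z'$ while avoiding $z$ and continue along the path to $v$, which is impossible. So the cells partition $Z$.

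If $u\in Z\setminus F$ and $uv$ is an arc with $v\in Z\setminus\{z\}$, then a path to $u$ avoiding $z$ extends to a walk to $v$ avoiding $z$. Hence $v\notin F$, which proves (1). By (1), a path from $\{e,f\}$ to a vertex of $F$ stays in $F$ from $z$ onwards, and a path from $\{e,f\}$ that avoids $z$ avoids $F$. This gives (2) and (3).
\end{proof}

The \emph{contraction} of $(Z,e,f)$ in $D$ is the following weighted digraph. First delete all arcs from $V(D)\setminus Z$ to $Z\setminus\{e,f\}$. Every remaining arc that enters a cell now ends at its root. Identify each cell with its root, discard loops, and keep one arc from each parallel class. If the arc $zy$ comes from an arc $vy$ with $v$ in the cell of $z$, give it the weight $w(vy)$ plus the weight of a fixed path from $z$ to $v$ in that cell. All other arcs keep their weights.

Every cycle of the contraction lifts to a cycle of $D$ of the same weight. Hence \emph{the contraction of a zero-free digraph is zero-free}. The roots form a strong set in the contraction, and the root of a cell $F$ has exactly $|N^+(F)\cap Z|$ out-neighbors in this set.

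\section{The core configurations: ladders and towers}

\subsection{Ladders}

\begin{dfn}[Ladder]
A \emph{ladder of order $N$} consists of disjoint vertex sets $L_0,\dots,L_{N+1}$, vertices $v_i\in L_i$, and two disjoint paths $P$ and $Q$ such that:
\begin{itemize}
\item[(1)] $P$ contains $v_1,\dots,v_N$, and $Q$ runs from $v_0$ to $v_{N+1}$;
\item[(2)] $P$ and $Q$ are monotone with respect to $L_0,\dots,L_{N+1}$;
\item[(3)] for all $0\le i<j\le N+1$, there is a path $J_{ji}$ from $v_j$ to $v_i$ that consists of a path in $D[L_j]$, one arc, and a path in $D[L_i]$.
\end{itemize}
\end{dfn}

The paths $J_{ji}$ may meet $P$, $Q$ and one another. From now on, $N$ denotes the least integer such that every coloring of the edges of $K_N$ with $4p(p+1)^2$ colors has a monochromatic $K_{3p+2}$. The standard bound for Ramsey numbers gives $N\le 2^{p^{O(1)}}$.

\begin{prop}\label{prop:ladder}
Every digraph containing a ladder of order $N$ has a zero cycle.
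\end{prop}

\begin{proof}
Replacing $w(uv)$ by $w(uv)+\pi(u)-\pi(v)$, for any $\pi\colon V(D)\to\Z_p$, does not change the weight of any cycle. So we may assume that all arcs of $P$ and $Q$ have weight $0$.

Let $1\le i<j\le N$. The \emph{jump} from $j$ to $i$ is the subpath of $J_{ji}$ from its last vertex in $L_j\cap V(P\cup Q)$ to its first vertex in $L_i\cap V(P\cup Q)$. Its inner vertices avoid $P\cup Q$. A \emph{rung} in $L_i$ is a path in $D[L_i]$ from one of $P,Q$ to the other whose inner vertices avoid $P\cup Q$. Since $v_i$ and $v_j$ lie on $P$, we have:
\begin{itemize}
\item if the jump starts on $Q$, then $L_j$ contains a rung from $P$ to $Q$;
\item if the jump ends on $Q$, then $L_i$ contains a rung from $Q$ to $P$.
\end{itemize}
For each $i$, fix a rung in $L_i$ from $P$ to $Q$ and one from $Q$ to $P$, when they exist. Let $\sigma_i$ and $\rho_i$ be their weights, using the symbol $*$ for a rung that does not exist.

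Color the pair $i<j$ by the path on which its jump starts, the path on which the jump ends, the weight of the jump, and the values $\sigma_j$ and $\rho_i$. Take a monochromatic set of $3p+2$ indices and discard its least and greatest elements. On the remaining set $I$ of $3p$ indices, both $\sigma_i$ and $\rho_i$ are constant. All jumps between indices in $I$ have the same weight $\gamma$, start on the same path $A\in\{P,Q\}$, and end on the same path $B\in\{P,Q\}$.

\medskip
\noindent{\bf Case 1:} $A\ne B$. Each $L_i$ with $i\in I$ contains a rung from $B$ to $A$, and these rungs have a common weight $\tau$. Name the elements of $I$ as
\[
c_p<a_1<c_1<b_1<a_2<c_2<b_2<\dots<a_{p-1}<c_{p-1}<b_{p-1}<a_p<b_p,
\]
and put $a_{p+1}=a_1$. For $t=1,\dots,p$ in turn, take the rung in $L_{a_t}$, follow $A$ to the jump from $b_t$ to $c_t$, take this jump, and follow $B$ to the rung in $L_{a_{t+1}}$. By monotonicity, the segments of $A$ that we use are pairwise disjoint, and so are those of $B$. Different jumps and rungs use different sets $L_i$. We therefore obtain a cycle, and its weight is $p(\gamma+\tau)=0$.

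\medskip
\noindent{\bf Case 2:} $A=B$. Let $A'$ be the other one of $P,Q$. A jump and a segment of $A$ form a cycle of weight $\gamma$, so we may assume $\gamma\ne0$. Since $3p\ge2p+2$, we can choose indices
\[
i_0<j_0<i_1<j_1<\dots<i_p<j_p
\]
in $I$. We define a walk $W$ from $A\cap L_{j_0}$ to $A\cap L_{i_p}$. If $A=P$, it consists of $J_{j_0,0}$, then $Q$, then $J_{N+1,i_p}$. If $A=Q$, it consists of the rung from $Q$ to $P$ in $L_{j_0}$, a segment of $P$, and the rung from $P$ to $Q$ in $L_{i_p}$. In both cases
\begin{equation}\label{eq:W}
V(W)\subseteq L_0\cup L_{N+1}\cup L_{j_0}\cup L_{i_p}\cup V(A'),
\end{equation}
and $W$ visits its vertices in $A\cap L_{j_0}$ before those in $A\cap L_{i_p}$. Among the vertices of $W$ in $A\cap L_{j_0}$, let $x$ be the first on $A$. Among those in $A\cap L_{i_p}$, let $y$ be the last on $A$. Then $W$ contains a path $C$ from $x$ to $y$.

For $1\le r\le p$, define a path $F_r$ from $y$ to $x$ as follows. Start at $y$ and take the $r$ jumps
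\[
j_p\to i_{r-1},\quad j_{r-1}\to i_{r-2},\quad \dots,\quad j_1\to i_0,
\]
following $A$ forwards before the first jump, between consecutive jumps, and from the last jump to $x$. For $r=1$ the only jump is $j_p\to i_0$. Monotonicity shows that $F_r$ is a path, and its weight is $r\gamma$.

The path $F_r$ avoids $A'$, $L_0$ and $L_{N+1}$. Its vertices in $L_{j_0}$ lie on $A$ no later than $x$, and its vertices in $L_{i_p}$ lie on $A$ no earlier than $y$. By \eqref{eq:W} and the choice of $x$ and $y$, the union $C\cup F_r$ is a cycle. Its weight is $w(C)+r\gamma$. As $p$ is prime and $\gamma\neq0$, this is $0$ for some $r$.
\end{proof}

\subsection{Towers}

\begin{dfn}[Tower]
A \emph{tower of height $M$} is a sequence of disjoint strong sets $K_1,\dots,K_M$ such that:
\begin{itemize}
\item[(1)] there is an arc from $K_j$ to $K_i$ whenever $i<j$;
\item[(2)] some monotone path $P_0$ meets all of $K_1,\dots,K_M$.
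\end{itemize}
The tower is \emph{linked} if there are $a\in K_1$ and $b\in K_M$ such that no vertex other than $a$ and $b$ lies on all paths from $a$ to $b$ in $D$.
\end{dfn}

From now on, $M=N^2+2$.

\begin{prop}\label{prop:tower}
Every digraph containing a linked tower of height $M$ has a zero cycle.
\end{prop}

\begin{proof}
We find a ladder of order $N$. Put $G_0=K_1$ and $G_{N+1}=K_M$. Split the other sets of the tower into $N$ groups of $N$ consecutive sets. For $1\le t\le N$, let $G_t$ be the union of the sets in the $t$th group and the shortest subpath of $P_0$ containing all the vertices of $P_0$ in these sets. The sets $G_0,\dots,G_{N+1}$ are disjoint, and $P_0$ is monotone with respect to them. Each of them is strong, because the last set of a group sends an arc to the first.

Suppose first that some path from $a$ to $b$ avoids some $G_t$. Let $Q$ be a subpath of it from $K_1$ to $K_M$ with no inner vertex in $K_1\cup K_M$. Let $P$ be the subpath of $P_0$ used to define $G_t$. Take $L_0=K_1$ and $L_{N+1}=K_M$, and let $L_1,\dots,L_N$ be the sets of the $t$th group. These sets are strong, and each sends an arc to every earlier one. So we have a ladder.

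We may now assume that every path from $a$ to $b$ meets every $G_t$. In particular, $ab$ is not an arc, and Menger's theorem gives two internally disjoint paths $P,Q$ from $a$ to $b$. Call an arc \emph{free} if it lies on $P_0$ or has both ends in one $G_t$. Choose $P$ and $Q$ so that $P\cup Q$ has as few non-free arcs as possible.

We claim that both paths are monotone with respect to $G_0,\dots,G_{N+1}$. Suppose that $x\in G_j$ precedes $y\in G_i$ on $P$, where $i<j$. No path of free arcs leads from $G_j$ to $G_i$, so $P$ has a non-free arc $\varepsilon$ between $x$ and $y$. Let $D'$ consist of the free arcs and the arcs of $P\cup Q$, with $\varepsilon$ removed. By the choice of $P,Q$ and Menger's theorem, some vertex $q\notin\{a,b\}$ lies on all paths from $a$ to $b$ in $D'$. It lies on $Q$, and hence not on $P$.

Using $P_0$ and the strong sets $G_0,G_i,G_j,G_{N+1}$, we find a path of free arcs from $a$ to $y$ and a path of free arcs from $x$ to $b$. These two paths are disjoint because $i<j$. Append to the first the part of $P$ after $y$, and prepend to the second the part of $P$ before $x$. This gives two walks from $a$ to $b$ in $D'$, and one of them avoids $q$. The contradiction proves the claim for $P$, and the same argument applies to $Q$.

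The sets $G_0,\dots,G_{N+1}$ and the paths $P-\{a,b\}$ and $Q$ now form a ladder. In both cases Proposition~\ref{prop:ladder} applies.
\end{proof}

\section{Regions and proof of Theorem~\ref{thm:main}}

\subsection{Proof reduction of Theorem~\ref{thm:main}}\label{sec:red}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main} (assuming Theorem~\ref{thm:two}).]
Giving every arc weight $1$ shows that (2) implies (3).

\medskip
\noindent{\it (1) implies (2).} Let $k=p$ be prime. Let $D$ be strongly connected with minimum in- and out-degree at least $d(p)+1$. By Theorem~\ref{thm:two} we may assume that $D$ is not strongly $2$-connected. Then there are a nonempty set $X$ and a vertex $z\notin X$, with $X\cup\{z\}\ne V(D)$, such that $N^+(X)\subseteq\{z\}$ or $N^-(X)\subseteq\{z\}$. Choose $X$ as small as possible. Reversing all arcs if necessary, assume $N^+(X)\subseteq\{z\}$. By minimality $X$ is strong, and $D[X]$ has minimum out-degree at least $d(p)$.

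Every vertex outside $X$ is reachable from $z$ in $D-X$, since a path can leave $X$ only through $z$. Define $D'$ on $X\cup\{z\}$ as follows. Keep all arcs that start in $X$. For each $x\in X$ with an in-neighbor outside $X$, add the arc $zx$, and give it the weight of some path of $D$ from $z$ that enters $X$ at $x$. Every cycle of $D'$ lifts to a cycle of $D$ of the same weight.

It suffices to show that $D'$ is strongly $2$-connected. Certainly $D'-z$ is strongly connected. If $D'-c$ is not strongly connected for some $c\in X$, then it has a terminal or an initial component $Y$ with $z\notin Y$. In the first case $N_D^+(Y)\subseteq\{c\}$. In the second case no vertex of $Y$ has an in-neighbor in $V(D)\setminus X$, so $N_D^-(Y)\subseteq\{c\}$. Both contradict the minimality of $X$.

\medskip
\noindent{\it (3) implies (1).} Let $a$ be a divisor of $k$ with $1<a<k$, and let $d\ge2$. Take a complete $d$-ary tree of height $a-1+dk$, directed away from its root. Add an arc from each leaf to each of its ancestors at distance $a-1+jk$, for $1\le j\le d$. The resulting digraph $T$ is strongly connected and has minimum out-degree $d$.

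Every cycle of $T$ contains exactly one added arc. Indeed, the subtree below a vertex $u$ can be entered from outside only by the tree arc into $u$. So a cycle that reaches $u$ by an added arc stays in that subtree, and $u$ is its unique vertex of least depth. Hence all cycles of $T$ have length $a\pmod k$. Moreover, the depth modulo $a$ increases by $1$ along every arc.

Let $T'$ be a disjoint copy of $T$ with all arcs reversed. Define $\varphi$ with values in $\Z_a$ to be the depth on $T$ and minus the depth on $T'$. Add all arcs $uv$ with $u\in T'$, $v\in T$ and $\varphi(v)=\varphi(u)+1$. Finally, add a single arc $uv$ with $u\in T$, $v\in T'$ and $\varphi(v)=\varphi(u)$. Each value of $\varphi$ is taken at least $d$ times on each of $T$ and $T'$. So the digraph is strongly connected and has minimum in- and out-degree at least $d$. A cycle through the last arc has length $1\pmod a$. Every other cycle lies in $T$ or $T'$ and has length $a\pmod k$. No cycle has length divisible by $k$.
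\end{proof}

With $a=1$, the digraph $T$ is strongly connected, has minimum out-degree $d$, and has only cycles of length $1\pmod k$. This shows that Theorem~\ref{thm:two} needs strong $2$-connectivity.

\subsection{Notation and lemmas for regions}

\noindent When we pass to a smaller vertex set, we need the out-neighbors left behind to lead back to one specified vertex of the new set.

\begin{dfn}[Region]
A \emph{region} is a pair $(X,e)$ with $e\in X$ such that every vertex of $X$ is reachable from $e$ in $D[X]$. It is \emph{strong} if $X$ is strong. A region $(X',e')$ is a \emph{subregion} of $(X,e)$, written $(X',e')\preceq(X,e)$, if $X'\subseteq X$ and, from every vertex of
\[
\{e\}\cup\big(N^+(X')\cap X\big),
\]
some path in $D[X]$ enters $X'$ at $e'$. The \emph{loss of $X'$ in $X$} is the largest number of out-neighbors in $X\setminus X'$ of a single vertex of $X'$.
\end{dfn}

If $X''\subseteq X'\subseteq X$, then the loss of $X''$ in $X$ is at most the loss of $X''$ in $X'$ plus the loss of $X'$ in $X$. The loss of $X'$ in $X$ is also at most $|N^+(X')\cap X|$.

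\begin{lem}\label{lem:regions}
The following statements hold.
\begin{itemize}
\item[(1)] The relation $\preceq$ is reflexive and transitive.
\item[(2)] If $(X,e)$ is a region and $S$ is a terminal component of $X$ or of $X\setminus\{e\}$, then $(S,s)\preceq(X,e)$ for some $s$.
\item[(3)] If $F$ is a cell of $(Z,e,f)$ with root $z$, then $(F,z)\preceq(Z,e)$.
\item[(4)] Let $X$ be the set of roots in the contraction of $(Z,e,f)$, and let $(R,r)\preceq(X,e)$ there. Let $R^\circ$ be the union of the cells of the vertices of $R$. Then $(R^\circ,r)\preceq(Z,e)$ in $D$, and the loss of $R^\circ$ in $Z$ is at most the loss of $R$ in $X$.
\end{itemize}
\end{lem}

\begin{proof}
Reflexivity is clear. Suppose $(X'',e'')\preceq(X',e')\preceq(X,e)$. An out-neighbor of $X''$ in $X'$ has the required path by definition. An out-neighbor of $X''$ in $X\setminus X'$ is an out-neighbor of $X'$. From such a vertex, or from $e$, we first enter $X'$ at $e'$ and then, within $D[X']$, enter $X''$ at $e''$. This proves (1).

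For (2), note that $N^+(S)\cap X\subseteq\{e\}$, and let $s$ be the first vertex of $S$ on a path from $e$ to $S$ in $D[X]$. Statement (3) follows from Lemma~\ref{lem:cells}(1),(2), since $Z$ is strong and $e\notin F\setminus\{z\}$.

For (4), paths between roots in the contraction lift to paths through the corresponding cells. By Lemma~\ref{lem:cells}(1), every out-neighbor in $Z\setminus R^\circ$ of a vertex $v\in R^\circ$ is a root. In the contraction, this root is an out-neighbor of the root of the cell containing $v$. These two facts and Lemma~\ref{lem:cells}(2) give (4).
\end{proof}

The next lemma removes a path from $e$ to a prescribed vertex $x$ at a cost that does not depend on the length of the path.

\begin{lem}[Separator lemma]\label{lem:sep}
Let $(X,e)$ be a strong region in a zero-free digraph, with $|X|\ge2$, and let $x\in X$. Suppose that every vertex of $X\setminus\{x\}$ has at least $p$ out-neighbors in $X$. Suppose also that $x=e$, or that some path from $x$ to $e$ has no inner vertex in $X$. Then $(X,e)$ has a strong subregion $(X',e')$, of loss at most $p$ in $X$, such that $D[X\setminus X']$ contains a path from $e$ to $x$.
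\end{lem}

\begin{proof}
We maintain disjoint sets $T,U\subseteq X$ with $x\in T$. For $v\in U$, let $S(v)\subseteq\Z_p$ be the set of weights of the paths from $v$ to $x$ whose other vertices lie in $T$. We keep the following properties:
\begin{itemize}
\item[(i)] $U$ is strong and $\emptyset\ne N^+(U)\cap X\subseteq T$;
\item[(ii)] every vertex of $T$ reaches $x$ in $D[T]$;
\item[(iii)] every $v\in U$ has at most $\min\{|S(v)|,p\}$ out-neighbors in $T$.
\end{itemize}
Start with $T=\{x\}$ and a terminal component $U$ of $X\setminus\{x\}$.

Suppose that $D[X\setminus T]$ contains a path from $e$ to $U$. Then $e\ne x$, and $e$ reaches every $v\in U$ in $D[X\setminus T]$. Such a path, a path counted by $S(v)$, and the given path from $x$ to $e$ together form a cycle. As there is no zero cycle, $S(v)\ne\Z_p$. By (iii), each $v\in U$ has at most $p-1$ out-neighbors in $T$. So it has an out-neighbor in $U$, and $|U|\ge2$.

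We claim that some $u\in U$ satisfies $S(u)\ne\emptyset$ and
\begin{equation}\label{eq:gain}
w(vu)+S(u)\not\subseteq S(v)\qquad\text{for every in-neighbor $v\in U$ of $u$.}
\end{equation}
By (i) and (ii), some set $S(u)$ is nonempty. If the claim fails, then every $u$ with $S(u)\ne\emptyset$ has an in-neighbor $v\in U$ with $w(vu)+S(u)\subseteq S(v)$, and in particular $S(v)\ne\emptyset$. Following these arcs backwards gives a cycle $C$ and a vertex $u$ on it with $S(u)\neq\emptyset$ and $w(C)+S(u)\subseteq S(u)$. Since $w(C)\ne0$ and $p$ is prime, $S(u)=\Z_p$, a contradiction.

Add $u$ to $T$, and replace $U$ by a terminal component of $U\setminus\{u\}$. Properties (i) and (ii) remain true. For each in-neighbor $v$ of $u$ in the new $U$, the new set $S(v)$ contains the old one together with $w(vu)+S(u)$. By \eqref{eq:gain} it has grown, so (iii) remains true as well.

Since $U$ shrinks, we eventually reach a point where every path from $e$ to $U$ in $D[X]$ meets $T$. Put $X'=U$. As $X$ is strong, some path from $e$ enters $X'$, and it meets $T$ on the way. By (ii), $e$ therefore reaches $x$ in $D[X\setminus X']$. By (i) and (ii), so does every vertex of $N^+(X')\cap X$. Let $e'$ be the vertex at which some path from $x$ in $D[X]$ enters $X'$. Then $(X',e')\preceq(X,e)$, and (iii) bounds the loss.
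\end{proof}

\section{Proof of Theorem~\ref{thm:two}: keeping two entrances}

\noindent In this section we find a subregion whose contraction still has large out-degrees, apart from one possible exception. For an integer $\theta\ge1$, put
\[
H(\theta)=M(M+2)^M\theta .
\]

\begin{lem}\label{lem:clean}
Let $(Y,y)$ be a region in a zero-free digraph $D$, and suppose that every vertex of $Y$ has more than $H(\theta)$ out-neighbors in $Y$. Let $o\notin Y$ be a vertex such that:
\begin{itemize}
\item[(a)] some path from $o$ enters $Y$ at $y$;
\item[(b)] for all $v\in Y$ and $c\notin\{o,v\}$, there is a path from $o$ to $v$ in $D-c$;
\item[(c)] every $(S,s)\preceq(Y,y)$ with $|N^+(S)\cap Y|\le H(\theta)$ contains a vertex $a$ such that some path from $a$ to $o$ meets $Y$ only in $a$.
\end{itemize}
Then there are a strong subregion $(Z,e)\preceq(Y,y)$ with $|N^+(Z)\cap Y|\le H(\theta)$ and a vertex $f\in Z\setminus\{e\}$ such that:
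\begin{itemize}
\item[(1)] two paths from $o$, disjoint apart from $o$, enter $Z$ at $e$ and at $f$;
\item[(2)] all but at most one of the cells $F$ of $(Z,e,f)$ satisfy $|N^+(F)\cap Z|\ge\theta$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose not. We construct a linked tower of height $M$. Put
\[
\eta_i=M(M+2)^{M-i}\theta\quad(0\le i\le M),\qquad h_i=(M+1)\eta_i\quad(1\le i\le M).
\]
Then $\eta_0=H(\theta)$ and $\eta_i=M\theta+\sum_{t>i}h_t$.

Let $(U_0,u_0)=(Y,y)$. For $j=1,\dots,M$ we define a subregion $(Z_j,e_j)$ of $(U_{j-1},u_{j-1})$ and a subregion $(U_j,u_j)$ of $(Z_j,e_j)$ with $|N^+(U_j)\cap Z_j|<\theta$.

Choose $(Z_j,e_j)\preceq(U_{j-1},u_{j-1})$ with $|Z_j|$ as small as possible, subject to the condition that
\[
\Lambda_j:=N^+(Z_j)\cap U_{j-1}\quad\text{has size at most }h_j.
\]
The region $(U_{j-1},u_{j-1})$ itself satisfies this condition. By Lemma~\ref{lem:regions}(1),(2) and minimality, $Z_j$ is strong. Adding the bounds along the chain $Y\supseteq Z_1\supseteq U_1\supseteq\dots\supseteq Z_j$ gives $|N^+(Z_j)\cap Y|\le H(\theta)$. Hence $|Z_j|\ge2$.

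By (a), some path from $o$ enters $Z_j$ at $e_j$. By (b) and Lemma~\ref{lem:fan}, there is a vertex $f_j$ such that $(Z_j,e_j,f_j)$ satisfies (1). It must therefore fail (2). So there are two cells $F,F'$, each with fewer than $\theta$ out-neighbors in $Z_j$. Name them so that some path from $e_j$ in $D[Z_j]$ reaches $F'$ without meeting $F$. Let $U_j=F$, let $u_j$ be its root, and let $S_j$ be a terminal component of $F'$. By Lemma~\ref{lem:regions}(2),(3), both $U_j$ and $S_j$ give subregions of $(Z_j,e_j)$. Moreover $|N^+(S_j)\cap Z_j|<\theta$, and $e_j$ reaches $S_j$ in $D[Z_j\setminus U_j]$. In particular, $e_j\notin U_j$.

\medskip
\noindent{\bf Claim.} For each $i$, some $n_i\in\Lambda_i$ is an out-neighbor of all of $S_i,\dots,S_M$.

\begin{proof}
Let $j\ge i$. The set $S_j$ has fewer than $\theta$ out-neighbors in $Z_j$. It has at most $h_t$ in $U_{t-1}\setminus Z_t$ for $i<t\le j$, and fewer than $\theta$ in $Z_t\setminus U_t$ for $i\le t<j$. Thus $|N^+(S_j)\cap Z_i|\le\eta_i$.

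On the other hand, $S_j$ gives a subregion of $(U_{i-1},u_{i-1})$ that is smaller than $Z_i$. By the choice of $Z_i$, it has more than $h_i$ out-neighbors in $U_{i-1}$. Hence more than $h_i-\eta_i=M\eta_i$ of them lie in $\Lambda_i$. It follows that $|\Lambda_i|>M\eta_i$ and $|\Lambda_i\setminus N^+(S_j)|<\eta_i$. There are at most $M$ values of $j$, so the claim follows.
\end{proof}

Let $K_i$ be the union of $S_i$ and the vertex sets of two paths:
\begin{itemize}
\item a path in $D[U_{i-1}]$ from $n_i$ that enters $Z_i$ at $e_i$;
\item a path in $D[Z_i\setminus U_i]$ from $e_i$ to $S_i$.
\end{itemize}
The set $K_i$ is strong, because $S_i$ is strong and sends an arc to $n_i$. Since $K_i\subseteq U_{i-1}\setminus U_i$, these sets are disjoint. For $i<j$ there is an arc from $S_j\subseteq K_j$ to $n_i\in K_i$.

For each $i$, take a path in $D[U_{i-1}]$ from $u_{i-1}$ that enters $Z_i$ at $e_i$, followed by a path in $D[Z_i]$ that enters $U_i$ at $u_i$. Concatenating over $i$ gives a monotone path through $e_1,\dots,e_M$. So $K_1,\dots,K_M$ is a tower.

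As $|N^+(S_1)\cap Y|\le H(\theta)$, condition (c) provides a vertex $a\in S_1\subseteq K_1$. Take any $b\in K_M$, and let $c\notin\{a,b\}$. If $c\notin Y$, then a path from $a$ to $b$ in $D[Y]$ avoids $c$. If $c\in Y$, then $a$ reaches $o$ in $D-c$ by (c), and $o$ reaches $b$ in $D-c$ by (b). Hence the tower is linked, contrary to Proposition~\ref{prop:tower}.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}: building a ladder}

\noindent Put $n=4N+2$ and $\theta_n=1$, and define
\[
\theta_m=np+2\theta_{m+1}+H(\theta_{m+1})+1\quad(1\le m<n),\qquad d(p)=3\theta_1 .
\]
Then $\theta_i+\theta_{i+1}+\dots+\theta_n\le2\theta_i$ for every $i$, and $d(p)\le2^{2^{p^{O(1)}}}$. Throughout this section, suppose for a contradiction that $D$ is zero-free and strongly $2$-connected, and has a subdigraph of minimum out-degree at least $d(p)$.

\subsection{A sequence of nested regions}

\noindent We work in $n$ stages, starting from $D_0=D$. At stage $m$ we choose three strong regions
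\[
(Z_m,e_m)\preceq(Y_m,y_m)\preceq(A_m,a_m)
\]
in $D_{m-1}$, with $|A_m|\ge 2$, and then define a zero-free digraph $D_m$ with a strong region $(X_m,e_m)$. The middle region is always chosen by the following rule:
\begin{equation}\label{eq:min}
\text{$(Y_m,y_m)$ is a smallest subregion of $(A_m,a_m)$ with loss at most $2\theta_m$ in $A_m$.}
\end{equation}
Such a subregion is strong by Lemma~\ref{lem:regions}(1),(2). We put
\[
B_m=N^+(Z_m)\cap A_m,
\]
where the out-neighbors are taken in $D_{m-1}$.

At stage $1$, let $A_1$ be a strong set in which every vertex has at least $3\theta_1$ out-neighbors. A terminal strong component of the given subdigraph provides one. Take any $a_1\in A_1$, choose $(Y_1,y_1)$ by \eqref{eq:min}, and put
\[
D_1=D,\qquad X_1=Z_1=Y_1,\qquad o=e_1=y_1,\qquad W_1=V(D)\setminus X_1 .
\]
We regard $Z_1$ as divided into one-vertex cells. At stage $m\ge2$, the digraph $D_m$ will be the contraction of $(Z_m,e_m,f_m)$ in $D_{m-1}$ for some vertex $f_m$. The set $X_m$ will be the set of roots, and we put $W_m=X_{m-1}\setminus Z_m$. Thus $V(D_m)$ is the disjoint union of $W_1,\dots,W_m$ and $X_m$, and $B_m\subseteq W_m$.

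Every stage must satisfy the following two conditions.
\begin{itemize}
\item[(S1)] All but at most one of the vertices of $X_m$ have at least $\theta_m$ out-neighbors in $X_m$.
\item[(S2)] For all $v\in X_m$ and $c\notin\{o,v\}$, there is a path from $o$ to $v$ in $D_m-c$.
\end{itemize}
Stage $1$ satisfies both. For $m\ge2$ we also require the following.
\begin{itemize}
\item[(S3)] $(A_m,a_m)\preceq(X_{m-1},e_{m-1})$ and $e_{m-1}\notin A_m$, and the loss of $Z_m$ in $X_{m-1}$ is at most $\theta_{m-1}$.
\item[(S4)] In $D_m$, two paths from $o$, disjoint apart from $o$, enter $X_m$ at $e_m$ and at $f_m$.
\item[(S5)] For each $i<m$, there is a path in $D_m[W_m]$ from $e_{m-1}$ to a vertex with an out-neighbor in $B_i$.
\end{itemize}
A contraction does not change arcs with both ends outside the contracted set, and it keeps the arcs that enter this set at its two specified vertices. Also, $e_{m-1}\in W_m$ by (S3). So the paths in (S5) survive in all later digraphs. For the same reason, the definition of $\preceq$ gives the following in $D_m$, for every $i\le m$.
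\begin{itemize}
\item[(R)] From each vertex of $B_i$, and also from $e_{i-1}$ if $i\ge2$, there is a path to $e_i$ whose other vertices lie in $W_i$.
\end{itemize}

The purpose of rule \eqref{eq:min} is the next lemma.

\begin{lem}\label{lem:persist}
Suppose that stages $1,\dots,m$ have been carried out. Let $(R,r)\preceq(X_m,e_m)$ in $D_m$, where $R$ has loss at most $\theta_m$ in $X_m$. Then $R$ has an out-neighbor in $B_i$ for every $i\le m$.
\end{lem}

\begin{proof}
Undo the contractions of stages $m,m-1,\dots,i$ in turn. At each step, Lemma~\ref{lem:regions}(4) gives a subregion of $(Z_t,e_t)$ without increasing the loss. When $t>i$, we use (S3) to view it as a subregion of $(X_{t-1},e_{t-1})$, which adds at most $\theta_{t-1}$ to the loss. We end with a subregion $(R^*,r)\preceq(Z_i,e_i)$ in $D_{i-1}$ whose loss in $Z_i$ is at most
\[
\theta_m+\theta_{m-1}+\dots+\theta_i\le2\theta_i .
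\]
An out-neighbor of $R^*$ in $A_i\setminus Z_i$ lies in $B_i$, and it is still an out-neighbor of $R$ in $D_m$. So suppose that there is none.

Then $(R^*,r)\preceq(A_i,a_i)$ has loss at most $2\theta_i$ in $A_i$. Since $R^*\subseteq Z_i\subseteq Y_i$, rule \eqref{eq:min} gives $R^*=Z_i=Y_i$. Thus $Y_i$ has no out-neighbor in the strong set $A_i$, which forces $Y_i=A_i$. But a terminal component of $A_i\setminus\{a_i\}$ gives a smaller subregion, of loss at most $1$. This contradicts \eqref{eq:min}.
\end{proof}

\begin{lem}\label{lem:step}
If $m<n$ and stages $1,\dots,m$ have been carried out, then stage $m+1$ can be carried out.
\end{lem}

\begin{proof}
We work in $D_m$. Put $(R_0,r_0)=(X_m,e_m)$. For $i=1,\dots,m$, we construct a strong subregion $(R_i,r_i)\preceq(R_{i-1},r_{i-1})$ of loss at most $p$ in $R_{i-1}$.

The loss of $R_{i-1}$ in $X_m$ is at most $np\le\theta_m$. By Lemma~\ref{lem:persist}, some $x_i\in R_{i-1}$ has an out-neighbor in $B_i$. If some $x\in X_m$ has fewer than $\theta_m$ out-neighbors in $X_m$, we choose $x_1=x$. This is allowed: $X_m$ is strong, so $(\{x\},x)\preceq(X_m,e_m)$, and Lemma~\ref{lem:persist} applies to this subregion.

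By (R), there is a walk from $x_i$ through $B_i$ and $e_i,e_{i+1},\dots,e_m$ to $r_{i-1}$ with no inner vertex in $R_{i-1}$. Every vertex of $R_{i-1}\setminus\{x_i\}$ has at least $\theta_m-(i-1)p\ge p$ out-neighbors in $R_{i-1}$. Here we use (S1) and, for $i\ge2$, the fact that $x_1\notin R_1$. So Lemma~\ref{lem:sep} applies to $(R_{i-1},r_{i-1})$ and $x_i$. It gives $(R_i,r_i)$ and a path from $r_{i-1}$ to $x_i$ in $R_{i-1}\setminus R_i$. It follows that $e_m$ reaches $x_i$ within $X_m\setminus R_i$.

Put $(A_{m+1},a_{m+1})=(R_m,r_m)$. This region contains neither $e_m$ nor $x_1$, and each of its vertices has at least $\theta_m-mp$ out-neighbors in it. Choose $(Y,y)=(Y_{m+1},y_{m+1})$ by \eqref{eq:min}. Every vertex of $Y$ has at least
\[
\theta_m-mp-2\theta_{m+1}>H(\theta_{m+1})
\]
out-neighbors in $Y$. Also $o\notin Y$, since $o=e_1\notin A_2$.

We check the remaining hypotheses of Lemma~\ref{lem:clean} with $\theta=\theta_{m+1}$. Condition (a) follows from (R) and $(Y,y)\preceq(X_m,e_m)$. Condition (b) is (S2). A subregion $(S,s)$ as in (c) has loss at most
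\begin{equation}\label{eq:loss}
mp+2\theta_{m+1}+H(\theta_{m+1})\le\theta_m
\end{equation}
in $X_m$. By Lemma~\ref{lem:persist} it has an out-neighbor in $B_1$, and by (R) this out-neighbor reaches $o$ through $W_1$. So (c) holds.

Let $(Z_{m+1},e_{m+1})$ and $f_{m+1}$ be given by Lemma~\ref{lem:clean}, and let $D_{m+1}$ be the contraction of $(Z_{m+1},e_{m+1},f_{m+1})$. Conclusions (2) and (1) of that lemma give (S1) and (S4), respectively. The bound \eqref{eq:loss} applies to $Z_{m+1}$, so (S3) holds. The paths from $e_m$ to $x_1,\dots,x_m$ give (S5).

It remains to verify (S2). Let $v\in X_{m+1}$ and $c\notin\{o,v\}$. If $c\notin X_{m+1}$, then one of the two paths in (S4) avoids $c$, and it can be continued to $v$ within the strong set $X_{m+1}$. If $c\in X_{m+1}$, then by Lemma~\ref{lem:cells}(3) one of $e_{m+1},f_{m+1}$ reaches $v$ within $X_{m+1}\setminus\{c\}$. The path in (S4) that ends at this vertex also avoids $c$.
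\end{proof}

\subsection{The completion}

\begin{proof}[\bf Proof of Theorem~\ref{thm:two}.]
By Lemma~\ref{lem:step}, we obtain a zero-free digraph $D_n$. We show that it contains a ladder of order $N$. Take the two paths given by (S4) at stage $n$. For $2\le m\le n$, put
\[
V_m=W_{m+1}\cup\dots\cup W_n\cup X_n .
\]
Both paths start at $o\notin V_m$ and end in $V_m$. After stage $m$, only $e_m$ and $f_m$ can have in-neighbors outside $X_m$, and all later contractions take place inside this set. Hence at most two vertices of $V_m$ have in-neighbors outside $V_m$, and if there are two, then one of them is $e_m$. Each of our paths must use one of these vertices. Consequently one of the paths contains $e_m$, and neither path leaves $V_m$ once it has reached it. Both paths are therefore monotone with respect to
\[
W_1\cup W_2,\ W_3,\ \dots,\ W_n,\ X_n .
\]

One of the two paths contains at least $N$ of the $2N$ vertices $e_3,e_5,\dots,e_{4N+1}$. Let these include $e_{m_1},\dots,e_{m_N}$, where $m_1<\dots<m_N$. Let $P$ be this path with $o$ deleted, and let $Q$ be the other path. Put $m_0=1$, and define
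\[
L_t=W_{m_t}\cup W_{m_t+1},\qquad v_t=e_{m_t}\qquad(0\le t\le N).
\]
Let $L_{N+1}=X_n$, and let $v_{N+1}$ be the last vertex of $Q$. The sets $L_t$ are disjoint, $v_t\in L_t$, and $v_0=o$. The first two conditions for a ladder hold.

For the third, let $0\le s<t\le N+1$. If $t\le N$, then (S5) at stage $m_t+1$ gives a path within $W_{m_t+1}\subseteq L_t$ from $v_t$ to a vertex with an out-neighbor in $B_{m_s}$. If $t=N+1$, then such a path exists within $L_{N+1}$, because $X_n$ is strong and Lemma~\ref{lem:persist} applies to $(X_n,e_n)$. In both cases, (R) leads from that out-neighbor to $v_s$ within $L_s$.

Thus $D_n$ contains a ladder of order $N$, and Proposition~\ref{prop:ladder} gives a zero cycle in $D_n$. This contradiction proves Theorem~\ref{thm:two}, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
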